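\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bass}{Bass}

\title{Limit points of complex hyperbolic bass notes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectral gaps of closed complex hyperbolic manifolds of complex dimension $n\geq 2$ are shown to accumulate at every point of $[0,2n-1]$.
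\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be either real hyperbolic space $\HH^n_\RR$, of curvature $-1$, or complex hyperbolic space $\HH^n_\CC$, with sectional curvatures in $[-4,-1]$. The first positive Laplace eigenvalue $\lambda_1(M)$ of a closed manifold $M=\Gamma\backslash X$ is called its \textbf{spectral gap} or \textbf{bass note}. Sarnak \cite{Sarnak} has posed the problem of describing the set of bass notes of each locally symmetric geometry. Unless $X$ is a plane, this set is countable, and a basic question is whether its closure contains an interval.

For arithmetic surfaces the answer is positive. Magee \cite{Magee} in the cusped case, and Hide--Petri \cite{HP} in the closed case, obtained the whole of $[0,\frac14]$. Hide--Petri--Roig Sanchis--Thomas \cite{HPRT} then found an interval for arithmetic hyperbolic $3$-orbifolds. These proofs begin with a surjection onto a virtually free group and modify covers along totally geodesic hypersurfaces. Complex hyperbolic manifolds have no such hypersurfaces, and no such surjection is known in general. To our knowledge, the question was open for this geometry. We settle it in all dimensions:

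\begin{mainthm}\label{thm_complex}
For every $n\geq 2$, each point of $[0,2n-1]$ is a limit point of the set
\[
\big\{\lambda_1(M):\; M \text{ a closed arithmetic manifold modeled on }\HH^n_\CC\big\}.
\]
\end{mainthm}

The only topological input is a single non-zero cohomology class of degree one. Given a closed congruence manifold $M$ (see Section \ref{sec_congruence}), write
\[
\Bass(M)=\{\lambda_1(M'):\; M'\to M\text{ a connected finite cover}\}
\]
and let $\tau(M)$, the \textbf{congruence gap}, be the infimum of $\lambda_1(M')$ over the congruence covers $M'\to M$.

\begin{mainthm}\label{thm_main}
Let $M$ be a closed real or complex hyperbolic congruence manifold that has a congruence cover with positive first Betti number. Then the spectral gaps of the finite cyclic covers of the congruence covers of $M$ accumulate at every point of $[0,\tau(M)]$. Consequently,
\[
\bigcap_{M'\to M\text{ congruence}} \overline{\Bass(M')} \;=\; [0,\tau(M)].
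\]
\end{mainthm}

The second statement follows from the first, because $\tau(M')=\tau(M)$ and $\Bass(M')\subset(0,\lambda_1(M')]$. It shows that no larger interval works for all congruence covers of $M$.

To deduce Theorem \ref{thm_complex}, take for $M$ a closed congruence manifold defined by the special unitary group of a Hermitian form over a CM field. Such a manifold has a congruence cover with positive first Betti number by Kazhdan \cite{Kazhdan} (see also \cite[Chapter VIII]{BW}), and $\tau(M)\geq 2n-1$ by Bergeron--Clozel \cite{BC05}.

Similarly, let $M$ be modeled on $\HH^n_\RR$ with $n\geq4$ and defined by a quadratic form. The hypothesis of Theorem \ref{thm_main} is then a theorem of Millson \cite{Millson}, and $\tau(M)=n-2$ by \cite{BLS,BC13}. So the interval is $[0,n-2]$. By Li--Millson \cite{LM}, the hypothesis also holds for the other arithmetic real hyperbolic manifolds of dimension $n\neq3,7$.

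\subsection{Strategy of proof}

We borrow the plan of Hide--Petri, which in turn builds on that of Magee. They consider the double covers of an auxiliary surface with a large gap. One of these covers is disconnected, another has a large gap, and the two are joined by a sequence of small modifications. A modification hardly moves the gap, because an eigenfunction with a small eigenvalue is delocalized and can be flattened where the modification takes place.

We take for the auxiliary manifold a deep congruence cover $Y\to M$. Instead of cutting and regluing, we twist by harmonic $1$-forms. This leaves three things to prove:
\begin{enumerate}
\item Most characters of $\pi_1(Y)$ in a suitable family must have a bass note of nearly $\tau(M)$ or more. Our family is spanned by many Hecke translates of one harmonic form (Section \ref{sec_forms}). If all these translates integrate to zero along a geodesic loop, then almost every part of the loop must be correlated with some distant part. The congruence gap shows that such loops are rare, and a trace formula does the rest (Section \ref{sec_random}). This replaces the strong convergence used in \cite{HP}.
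\item A twist that is small in $L^2$ must have a small effect on a bass note below $\tau(M)$. Here we use delocalization and flattening, as in \cite{HP}. The delocalization now comes from the gap of $Y$ (Section \ref{sec_flatten}).
\item Small twists force us to use characters of large order $\ell$. The cover defined by such a character also carries the spectra of all its powers, and these do not move slowly. We therefore replace the path of modifications by an isoperimetric inequality. It shows that characters with a bass note just above a given level outnumber those below that level by a factor of more than $\ell$. Hence one of them has no non-trivial power below that level (Section \ref{sec_building}).
\end{enumerate}

\subsection{Further notes and references}

Cyclic covers have been used to produce small eigenvalues since Randol \cite{Randol}, whose argument gives the limit point $0$. For regular graphs, the limit points of the second eigenvalue were determined by Alon--Wei \cite{AW}. Mukherjee \cite{Mukherjee} uses surjections onto free groups to approximate prescribed ratios of eigenvalues on real hyperbolic manifolds of any dimension. We refer to \cite{Petri} for a survey of the case of surfaces.

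Several of our tools have precedents. Translating a cohomology class by the commensurator is a standard way of enlarging Betti numbers, see \cite{Venkataramana}. Bounding small eigenvalues by counting lattice points goes back to Huxley and Sarnak--Xue \cite{SX}, and the trace method for random characters was used on graphs in \cite{BL,MOP}. The proof of Lemma \ref{lem_chain} splits each step of a walk into a constant and a non-constant part, as in \cite{BT}, and uses an operator bound of the kind found in \cite{MS}.

We make no claim about limit points above the congruence gap, nor about manifolds all of whose congruence covers have vanishing first Betti number.

\section{The model}\label{sec_model}

This section sets up the manifolds, forms and characters from which our covers are built.

\subsection{Congruence manifolds}\label{sec_congruence}

Let $\bG$ be a connected, absolutely almost simple, anisotropic group over a number field $k$, such that the symmetric space of $\bG(k\otimes\RR)$ is $X$. Write $\bA$ for the adeles of $k$ and $\bA_f$ for the finite adeles. If $U<\bG(\bA_f)$ is compact and open and $\Gamma=\bG(k)\cap U$ is torsion free, then $M=\Gamma\backslash X$ is a closed \textbf{congruence manifold}. Its \textbf{congruence covers} are obtained by replacing $U$ with an open subgroup.

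Let $h$ be the volume entropy of $X$, which is $n-1$ in the real case and $2n$ in the complex case. The spectrum of $X$ starts at $h^2/4$. The number $\tau=\tau(M)$ is positive \cite{BS,Clozel}. It is at most $h^2/4$, because congruence covers have arbitrarily large injectivity radius. So we can write
\[
\tau=\beta(h-\beta),\qquad 0<\beta\leq h/2.
\]
Passing to a congruence cover does not change $\tau$. We thus assume that $b_1(M)>0$, and we fix a non-zero harmonic $1$-form $\omega$ on $M$ with integer periods.

Closed manifolds and their unit tangent bundles are equipped with their natural \emph{probability} measures, denoted $\mu$. Norms and inner products of functions and forms refer to $\mu$. Balls $B(x,r)$ are always taken in $X$, and integrals over them use the Riemannian volume. The letters $c,C$ denote positive constants that may change from line to line. These, and all implied constants, depend only on $M$, $\omega$ and the choices made in Section \ref{sec_hecke}.

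Let $A_r$ be the operator that averages over balls of radius $r$. It multiplies any Laplace eigenfunction on $X$ of eigenvalue $\lambda$ by a number $a_r(\lambda)$, the mean of the spherical function over such a ball. The standard bounds on spherical functions \cite[Chapter 4]{GV} give
\begin{align}
a_r(\lambda)&\geq e^{-\alpha r} &&\text{if } 0\leq\lambda\leq\alpha(h-\alpha)\text{ with }0\leq\alpha\leq h/2, \label{eq_lower}\\
|a_r(\lambda)|&\leq C(1+r)e^{-\beta r} &&\text{if }\lambda\geq\tau. \label{eq_upper}
\end{align}
We also use the interior elliptic estimate
\begin{equation}\label{eq_mean}
|\zeta(x)|^2\leq C\int_{B(x,1)}|\zeta|^2
\end{equation}
for harmonic $1$-forms $\zeta$ on $X$, possibly with values in a Euclidean space.

\subsection{Characters and cyclic covers}

Let $Y=\Gamma_Y\backslash X$ be a finite cover of $M$. A closed real $1$-form $\eta$ on $Y$ defines a character $\chi_\eta(\gamma)=\exp(2\pi i\int_\gamma\eta)$ of $\Gamma_Y$. We write $\lambda(\eta)$ for the lowest eigenvalue of the Laplacian on functions $f:X\to\CC$ with $f(\gamma x)=\chi_\eta(\gamma)f(x)$. Equivalently, with $d_\eta f=df+2\pi i f\eta$,
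\[
\lambda(\eta)=\min\big\{\|d_\eta f\|^2/\|f\|^2:\; f:Y\to\CC,\ f\neq0\big\}.
\]
If $\chi_\eta$ has order $\ell\geq2$, its kernel defines a connected cyclic cover $Y_\eta\to Y$. Decomposing functions under the deck group gives
\begin{equation}\label{eq_cyclic}
\lambda_1(Y_\eta)=\min\big\{\lambda_1(Y),\lambda(\eta),\lambda(2\eta),\ldots,\lambda((\ell-1)\eta)\big\}.
\end{equation}

\subsection{Hecke translates}\label{sec_hecke}

Let $\bH$ be the simply connected cover of $\bG$, and $V<\bH(\bA_f)$ the inverse image of $U$. Put $H=\bH(k\otimes\RR)$ and $\Lambda=\bH(k)\cap V$. By strong approximation \cite[Theorem 7.12]{PR},
\[
\bH(k)\backslash\bH(\bA)/V=\Lambda\backslash H.
\]
The group $H$ is transitive on the unit tangent bundle $SX$. After choosing a base vector, we can therefore regard functions on $SM$ as $V$-invariant functions on $\bH(k)\backslash\bH(\bA)$, with the same $L^2$-norm.

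Fix a finite place $\fp$ at which $\bH$ is isotropic and $U$ splits as $U_\fp\times U^\fp$. All but finitely many places qualify. Then $V=V_\fp\times V^\fp$ as well. Fix also an embedding $\bH\subset\mathrm{SL}_N$, and let $\|a\|$ be the largest $\fp$-adic absolute value of an entry of $a\in\bH(k_\fp)$. We need the following form of property $(\tau)$, see \cite{Clozel}, \cite{COU} and \cite[Section 3]{GMO}.

\begin{thm}[Clozel, Clozel--Oh--Ullmo]\label{thm_decay}
There are $C,\kappa>0$ such that
\[
|\langle a\cdot F,F'\rangle|\leq C\|a\|^{-\kappa}\|F\|\,\|F'\|
\]
for all $a\in\bH(k_\fp)$ and all $V$-invariant $F,F'\in L^2(\bH(k)\backslash\bH(\bA))$ of mean zero. Here $a$ acts by right translation.
\end{thm}

Given $a\in\bH(k_\fp)$, choose $\gamma_a\in\bH(k)\cap aV$. For a function $F$ on $SM$, the translate $a\cdot F$ corresponds to the function $F\circ\gamma_a^{-1}$ on $SX$. We call
\[
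\omega_a=(\gamma_a^{-1})^*\omega
\]
a \textbf{Hecke translate} of $\omega$. It is harmonic and obeys the same pointwise bounds as $\omega$. It is invariant under $\gamma_a\Gamma\gamma_a^{-1}=\bG(k)\cap aUa^{-1}$, and has integer periods with respect to this group.

Finally, let $a_0\in\bH(k_\fp)$ be the image of a uniformizer under a non-trivial cocharacter defined over $k_\fp$. Conjugation by $a_0$ contracts a root subgroup, so for large $m$
\begin{equation}\label{eq_degree}
\|a_0^m\|\geq e^{cm}\quad\text{and}\quad [V_\fp:V_\fp\cap a_0^mV_\fp a_0^{-m}]\geq e^{cm}.
\end{equation}

\subsection{The covers}\label{sec_scales}

The construction depends on one large integer $R$. We set
\[
T=R^2,\qquad m=R^3,\qquad L=R^5,\qquad b=\lceil e^{R^2}\rceil,
\]
and choose a prime $\ell\in[b,2b]$. All $o(\cdot)$ notation refers to $R\to\infty$.

Let $Y\to M$ be the congruence cover defined by the intersection of $U$ with all the groups $aUa^{-1}$, for $a\in V_\fp a_0^m$. This intersection contains the product of $U^\fp$ with a principal congruence subgroup of level $\fp^{O(m)}$. Hence
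\begin{equation}\label{eq_Y}
\lambda_1(Y)\geq\tau\quad\text{and}\quad\vol(Y)\leq e^{O(R^3)}.
\end{equation}
Each $\omega_a$ with $a\in V_\fp a_0^m$ descends to a form on $Y$ with integer periods. In the next section we select $b$ of these forms, $\omega_1,\ldots,\omega_b$. Our characters are then indexed by
\[
D=\big(\tfrac1\ell\ZZ/\ZZ\big)^b\subset(\RR/\ZZ)^b.
\]
For $\theta\in D$, we write $\chi_\theta$, $\lambda(\theta)$ and $Y_\theta$ for the objects attached to the form $\sum_i\theta_i\omega_i$.

\section{A good family of harmonic forms}\label{sec_forms}

We want the $\omega_i$ to be almost orthogonal, while keeping some correlation along every geodesic. We write $g_t$ for the geodesic flow and view $1$-forms as functions on the unit tangent bundle.

\begin{prp}\label{prp_forms}
There is a constant $c_0>0$ such that, for $R$ large, there are Hecke translates $\omega_1,\ldots,\omega_b$ on $Y$ with the following properties:
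\begin{enumerate}
\item\label{item_orth} $|\langle\omega_i,\omega_j\rangle|\leq1/b$ whenever $i\neq j$, and
\item\label{item_corr} for every $v\in SY$,
\[
\frac1b\sum_{i=1}^b\omega_i(v)\int_{-T}^T\omega_i(g_tv)\,dt\;\geq\; c_0.
\]
\end{enumerate}
\end{prp}

\begin{proof}
Let $a=ua_0^m$, with $u$ a Haar random element of $V_\fp$. Take independent copies $a_1,\ldots,a_b$ of $a$ and put $\omega_i=\omega_{a_i}$. We show that each property holds with probability $1-o(1)$.

For (\ref{item_orth}), let $F$ be the function on $SM$ given by $\omega$. It has mean zero, and
\[
\langle\omega_i,\omega_j\rangle=\dim_\RR(X)\cdot\langle a_j^{-1}a_i\cdot F,F\rangle.
\]
If $i\neq j$, then $a_j^{-1}a_i$ is distributed as $a_0^{-m}ua_0^m$. By \eqref{eq_degree}, it lies in any given coset $gV_\fp$ with probability at most $e^{-cm}$. For $s\geq2$, the elements of norm at most $s$ meet at most $s^{O(1)}$ such cosets. So for a small enough constant $\delta>0$, we have $\|a_j^{-1}a_i\|\geq e^{\delta m}$ except with probability $e^{-cm/2}$. Since $b^2=e^{o(m)}$, this holds for all pairs at once with probability $1-o(1)$. Theorem \ref{thm_decay} then gives $|\langle\omega_i,\omega_j\rangle|\leq Ce^{-\kappa\delta m}\leq1/b$.

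For (\ref{item_corr}), consider the function
\[
\Psi(v)=\omega(v)\int_{-T}^T\omega(g_tv)\,dt
\]
on $SM$. It is bounded by $O(T)$ and its Lipschitz constant is $e^{O(T)}$. We first compute its mean. Set
\[
\psi(r)=\int_{SM}\Big(\int_0^r\omega(g_tv)\,dt\Big)^2d\mu(v).
\]
Flow invariance of $\mu$ gives $\psi'(T)=\int\Psi\,d\mu$. If $\phi:X\to\RR$ is a primitive of $\omega$ and $o\in X$, then
\[
\psi(d(o,y))=\int_{\Lambda\backslash H}\big(\phi(gy)-\phi(go)\big)^2dg,
\]
where $dg$ is the invariant probability measure. As $\phi$ is harmonic, applying $\operatorname{div}\operatorname{grad}$ in $y$ to the right hand side gives the constant $2\|\omega\|^2$. By the divergence theorem,
\[
\int\Psi\,d\mu=\psi'(T)=2\|\omega\|^2\,\frac{\vol B(o,T)}{\area\partial B(o,T)}=\frac{2\|\omega\|^2}{h}+o(1).
\]

Now let $\overline\Psi=\EE[\Psi\circ\gamma_a^{-1}]$. This function is the orthogonal projection of $a_0^m\cdot\Psi$ to the $V$-invariant functions, so it lives on the fixed compact manifold $\Lambda\backslash H$. By Theorem \ref{thm_decay} and \eqref{eq_degree}, it differs from the constant $\int\Psi\,d\mu$ by $O(Te^{-cm})$ in $L^2$. Being an average of translates of $\Psi$, it has Lipschitz constant $e^{O(T)}=e^{o(m)}$. These two facts imply that
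\[
\overline\Psi=2\|\omega\|^2/h+o(1)\quad\text{uniformly.}
\]

The expression in (\ref{item_corr}) equals $\frac1b\sum_i\Psi(\gamma_{a_i}^{-1}v)$. For a fixed $v$, Hoeffding's inequality shows that it is within $1/R$ of $\overline\Psi(v)$, except with probability $2\exp(-cb/(RT)^2)$. By the Lipschitz bound, it suffices to check this on an $e^{-CT}$-net of $SY$. By \eqref{eq_Y}, there is such a net with $e^{O(R^3)}$ points. A union bound proves (\ref{item_corr}) with $c_0=\|\omega\|^2/h$.
\end{proof}

We fix such forms from now on. The next lemma turns their two properties into a constraint on the geodesics along which they all integrate to zero.

\begin{lem}\label{lem_kernel}
There is a continuous map $\xi:Y\to\RR^{b^2}$ with $|\xi|\leq C$, such that the kernel $Q(x,y)=\xi(x)\cdot\xi(y)$ is non-negative and satisfies the following.
\begin{enumerate}
\item\label{item_slice} $\int_YQ(x,y)\,d\mu(y)\leq C/b$ for every $x\in Y$.
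\item\label{item_partner} Let $\sigma:[0,d]\to X$ be a unit speed geodesic with $d\leq L$ and $\int_\sigma\omega_i=0$ for all $i$. For each $s\in[T,d-T]$, there is an $s'\in[0,d]$ with $|s'-s|\geq T$, such that
\[
Q(x,y)\geq c/L^2\quad\text{for all }x\in B(\sigma(s),1)\text{ and }y\in B(\sigma(s'),1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $K(x,y)=\frac1b\sum_i\omega_i(x)\otimes\omega_i(y)$, and let $\xi$ have coordinates
\[
\xi_{ij}(x)=\frac1b\int_{B(x,2)}\omega_i\cdot\omega_j,
\]
where the dot denotes the pointwise inner product. Then $|\xi_{ij}|\leq C/b$, so that $|\xi|\leq C$. Expanding the square shows that
\[
Q(x,y)=\int_{B(x,2)}\int_{B(y,2)}|K|^2\geq0.
\]
The mean of $\xi_{ij}$ over $Y$ is $\vol B(x,2)\cdot\langle\omega_i,\omega_j\rangle/b$. So (\ref{item_slice}) follows from Proposition \ref{prp_forms}(\ref{item_orth}).

In the setting of (\ref{item_partner}), we have $\int_0^dK(\dot\sigma(s),\dot\sigma(t))\,dt=0$. By Proposition \ref{prp_forms}(\ref{item_corr}), the times $t$ with $|t-s|<T$ contribute at least $c_0$ to this integral. Hence $|K(\sigma(s),\sigma(s'))|\geq c_0/L$ for some $s'$ with $|s'-s|\geq T$. Now apply \eqref{eq_mean} to $K$ in each of its two variables.
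\end{proof}

\section{Bass notes of random characters}\label{sec_random}

Our aim here is to show that very few characters have a bass note below the congruence gap:

\begin{prp}\label{prp_random}
For each $t\in[0,\tau)$ there is a $c_t>0$ such that, for $R$ large,
\[
\big|\{\theta\in D:\;\lambda(\theta)\leq t\}\big|\leq e^{-c_tL}\,|D|.
\]
\end{prp}

\subsection{Random walks with constraints}

Fix an integer $1\leq r\leq L$. The multiples of $R$ in $[T,r-1-T]$ will be called \textbf{sources}. There are at most $R^4$ of them. A \textbf{pattern} $p$ assigns to each source $s$ an integer $p(s)\in[0,r]$ with $|p(s)-s|\geq T$. The \textbf{marks} of $p$ are the multiples of $R$ in $[0,r]$, the values of $p$, and $r$ itself. We list them as
\[
0=t_0<t_1<\ldots<t_J=r,
\]
and write $r_j=t_j-t_{j-1}$. Note that $r_j\leq R$ and $J\leq2R^4+1$. In particular, a factor $R^{O(1)}$ for each mark costs only $e^{O(R^4\log R)}=e^{o(L)}$ in total. We will use this repeatedly. All such error terms are uniform in $r$ and $p$.

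Let $(x_t)$ be the Markov chain on $Y$, indexed by the marks, in which $x_0$ has law $\mu$ and the $j$-th step has transition operator $P_j=A_{r_j+1}$. This chain is stationary.

\begin{lem}\label{lem_chain}
For every pattern $p$,
\[
\EE\Big[\prod_{s\text{ a source}}Q(x_s,x_{p(s)})\Big]\leq e^{-\beta r+o(L)}.
\]
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(Y)$ to the constants. By \eqref{eq_upper} and \eqref{eq_Y},
\begin{equation}\label{eq_step}
\|P_j-\Pi\|\leq CRe^{-\beta r_j}.
\end{equation}
The expectation is an integral over $Y^{J+1}$ that is linear in the kernel of each $P_j$. We write it as $\sum_IE_I$, where $I$ runs over the subsets of $\{1,\ldots,J\}$. The term $E_I$ is obtained by replacing $P_j$ with $\Pi$ for $j\in I$, and with $P_j-\Pi$ for $j\notin I$. As $2^J=e^{o(L)}$, it suffices to bound each $E_I$. There are two cases.

\emph{Case 1: $\sum_{j\in I}r_j\leq L/\sqrt R$.} We evaluate $E_I$ by going through the marks in increasing order, starting from the constant function $1$. At each stage we hold an element of $L^2(Y)\otimes(\RR^{b^2})^{\otimes q}$. It has one tensor factor for each pair $\{s,p(s)\}$ of which we have passed exactly one member. At the first member of a pair, we tensor pointwise with $\xi(x)$. At the second, we contract the corresponding factor pointwise with $\xi(x)$. Both operations have norm at most $C$. Between two marks we apply $\Pi$ or $P_j-\Pi$, tensored with the identity. At the end we integrate over $Y$. Since $Q(x,y)=\xi(x)\cdot\xi(y)$, the result is $E_I$. So \eqref{eq_step} gives
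\[
|E_I|\leq C^{2R^4}\prod_{j\notin I}CRe^{-\beta r_j}\leq e^{-\beta r+o(L)}.
\]

\emph{Case 2: $\sum_{j\in I}r_j>L/\sqrt R$.} Expanding the operators $P_j-\Pi$ again, we write $E_I$ as a signed sum of at most $2^J$ terms $E'_{I'}$ with $I'\supset I$. Here $E'_{I'}$ uses $\Pi$ for $j\in I'$ and $P_j$ for $j\notin I'$. It is the expectation of $\prod_sQ(x_s,x_{p(s)})$ for a chain that is resampled from $\mu$ at each step in $I'$. These steps cut the marks into \textbf{runs}. Different runs are independent, and every $x_t$ has law $\mu$.

Each step lies in an interval $[iR,(i+1)R]$. By assumption, more than $L/R^{3/2}=R^{7/2}$ of these intervals contain a step in $I'$. Their left endpoints lie in pairwise different runs, and all but $O(R)$ of these endpoints are sources. At most $L/T=R^3$ runs span a time of $T$ or more. So for $R$ large, at least $\frac12R^{7/2}$ runs contain a source $s$ but do not contain $p(s)$.

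Form the graph whose vertices are the runs, with an edge for each pair $\{s,p(s)\}$ that meets two different runs. It has at least $\frac12R^{7/2}$ non-isolated vertices, and hence contains a forest with at least $\frac14R^{7/2}$ edges. Bound the factors $Q$ that do not belong to this forest by $C$. Then integrate out the leaves of the forest one at a time. By independence and Lemma \ref{lem_kernel}(\ref{item_slice}), each edge contributes a factor of at most $C/b$. We obtain
\[
|E_I|\leq 2^JC^{R^4}(C/b)^{R^{7/2}/4}\leq e^{-R^{11/2}/4+o(L)}.
\]
Since $r\leq R^5$, this is less than $e^{-\beta r}$ for $R$ large.
\end{proof}

\subsection{Counting loops}

Let $\Gamma_0\triangleleft\Gamma_Y$ be the subgroup on which the periods of $\omega_1,\ldots,\omega_b$ all vanish, and set
\[
\mathcal N(r)=\int_Y\big|\{\gamma\in\Gamma_0:\;r-1<d(x,\gamma x)\leq r\}\big|\,d\mu(x).
\]

\begin{lem}\label{lem_count}
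We have $\mathcal N(r)\leq e^{(h-\beta)r+o(L)}$, uniformly over the integers $1\leq r\leq L$.
\end{lem}

\begin{proof}
Let $\eps_0\leq\frac12$ be a positive constant smaller than the injectivity radius of $M$, and let $v_0$ be the volume of a ball of radius $\eps_0$.

Fix $x\in X$, and let $\gamma\in\Gamma_0$ satisfy $d=d(x,\gamma x)\in(r-1,r]$. Let $\sigma$ be the unit speed geodesic from $x$ to $\gamma x$, and put $\sigma(t)=\gamma x$ for $t\geq d$. Apply Lemma \ref{lem_kernel}(\ref{item_partner}) to each source $s$, and let $p(s)$ be an integer nearest to $s'$. This defines a pattern $p$, which we associate to $\gamma$.

Consider the tuples $(y_{t_1},\ldots,y_{t_J})\in X^J$ with $y_t\in B(\sigma(t),\eps_0)$ for each mark $t>0$, and put $y_0=x$. They form a set of volume $v_0^J$, on which
\[
d(y_{t_{j-1}},y_{t_j})\leq r_j+1\ \text{ for all }j\quad\text{and}\quad Q(y_s,y_{p(s)})\geq c/L^2\ \text{ for all sources }s.
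\]
The sets that belong to different elements $\gamma$ with the same pattern are disjoint, as one sees from the last coordinate. Since $Q\geq0$, the number of $\gamma$ with pattern $p$ is therefore at most
\[
v_0^{-J}\,(CL^2)^{R^4}\,\prod_{j=1}^J\vol B(x,r_j+1)\cdot\EE\Big[\prod_sQ(x_s,x_{p(s)})\;\Big|\;x_0=x\Big].
\]
The product of the volumes is at most $C^Je^{hr}$. Now average over $x\in Y$, apply Lemma \ref{lem_chain}, and sum over the at most $(L+1)^{R^4}=e^{o(L)}$ patterns.
\end{proof}

\subsection{The trace}

\begin{proof}[Proof of Proposition \ref{prp_random}]
Write $t=\alpha(h-\alpha)$ with $0\leq\alpha<\beta$. Let $S(\theta)\geq0$ be the squared Hilbert--Schmidt norm of $A_{L/2}$, acting on $\chi_\theta$-equivariant functions. By \eqref{eq_lower}, $S(\theta)\geq e^{-\alpha L}$ whenever $\lambda(\theta)\leq t$. On the other hand,
\[
S(\theta)=\vol(Y)\int_Y\sum_{\gamma\in\Gamma_Y}\chi_\theta(\gamma)\,w(x,\gamma x)\,d\mu(x),
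\]
where
\[
w(x,y)=\frac{\vol\big(B(x,L/2)\cap B(y,L/2)\big)}{\big(\vol B(x,L/2)\big)^2}.
\]
This kernel vanishes if $d=d(x,y)>L$. If $d\leq L$, then by hyperbolicity the intersection lies within distance $(L-d)/2+C$ of the midpoint of $x$ and $y$. Hence $w(x,y)\leq Ce^{-hL/2-hd/2}$.

The mean of $\chi_\theta(\gamma)$ over $\theta\in D$ equals $1$ if $\ell$ divides all the periods $\int_\gamma\omega_i$, and $0$ otherwise. If $d(x,\gamma x)\leq L$, these periods have absolute value at most $CL<\ell$. So only elements of $\Gamma_0$ contribute to the mean of $S$. Using \eqref{eq_Y}, Lemma \ref{lem_count} and $\beta\leq h/2$, we find
\[
\frac1{|D|}\sum_{\theta\in D}S(\theta)\leq C\vol(Y)\,e^{-hL/2}\Big(1+\sum_{r=1}^Le^{-hr/2}\mathcal N(r)\Big)\leq e^{-\beta L+o(L)}.
\]
Markov's inequality gives the claim with $c_t=(\beta-\alpha)/2$.
\end{proof}

\section{Eigenfunctions under a small twist}\label{sec_flatten}

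We next show that, below $\tau$, the number $\lambda(\eta)$ is continuous in the $L^2$-norm of a harmonic twist, uniformly in $R$. The difficulty is that such a twist may be large on a small set.

\subsection{Delocalization}

\begin{lem}\label{lem_deloc}
Let $\eta$ be a closed real $1$-form on $Y$, and let $f:Y\to\CC$ be an eigenfunction of $d_\eta^*d_\eta$ with eigenvalue $\lambda$ and $\|f\|=1$. For every measurable $W\subset Y$ and every $u>0$,
\[
\|\mathbf 1_Wf\|\leq e^{\lambda u}\big(\mu(W)^{1/2}+e^{-\tau u}\big).
\]
\end{lem}

\begin{proof}
View $f$ as an equivariant eigenfunction on $X$. Positivity of the heat kernel gives $|f|\leq e^{\lambda u}e^{-u\Delta}|f|$, where $\Delta$ is the untwisted Laplacian on $Y$. Since $\lambda_1(Y)\geq\tau$, the function $e^{-u\Delta}|f|$ is the sum of a constant in $[0,1]$ and a function of norm at most $e^{-\tau u}$.
\end{proof}

\subsection{Flattening an eigenfunction where the twist is large}

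\begin{prp}\label{prp_flatten}
For all $t\in[0,\tau)$ and $\eps>0$ there is a $\delta>0$, independent of $R$, with the following property. If $\eta$ is a closed real $1$-form on $Y$ with $\lambda(\eta)\leq t$, and $\zeta$ is a harmonic real $1$-form on $Y$ with $\|\zeta\|\leq\delta$, then
\[
\lambda(\eta+\zeta)\leq t+\eps.
\]
\end{prp}

\begin{proof}
Let $W_0=\{x\in Y:\;|\zeta(x)|^2\geq\delta\}$, and let $W$ be its closed $1$-neighborhood. By \eqref{eq_mean}, we have $\int_{B(y,2)}|\zeta|^2\geq c\delta$ for each $y\in W$. The mean of this integral over $y\in Y$ is at most $C\delta^2$. Hence $\mu(W)\leq C\delta$.

Let $f$ be a normalized eigenfunction for $\lambda(\eta)$ and put $e=\|\mathbf 1_Wf\|^2$. Lemma \ref{lem_deloc}, applied with $e^{-\tau u}=\delta^{1/2}$, gives
\[
e\leq C\delta^{1-t/\tau}.
\]
We flatten $f$ with the Lipschitz function $\varphi=\min\{1,d(\cdot,W_0)\}$, which we take to be $1$ if $W_0$ is empty. Pairing the eigenvalue equation with $\varphi^2f$ yields the localization formula
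\[
\|d_\eta(\varphi f)\|^2=\lambda(\eta)\|\varphi f\|^2+\|f\,d\varphi\|^2.
\]
We have $\|f\,d\varphi\|^2\leq e$ and $\|\varphi f\|^2\geq1-e$. Moreover, $|\zeta|\leq\sqrt\delta$ wherever $\varphi\neq0$. Using $\varphi f$ as a test function, we get
\[
\sqrt{\lambda(\eta+\zeta)}\leq\sqrt{t+\frac e{1-e}}+2\pi\sqrt\delta.
\]
The right hand side tends to $\sqrt t$ as $\delta\to0$, uniformly in $R$, $\eta$ and $\zeta$.
\end{proof}

\section{Building good manifolds}\label{sec_building}

It remains to combine Propositions \ref{prp_random} and \ref{prp_flatten}.

\subsection{The order of constants}\label{sec_constants}

The constants are chosen as follows.
\begin{itemize}
\item[\textbf{C1}] We fix $t\geq0$ and $\eps>0$ with $t+\eps<\tau$. We are looking for a cover whose gap lies in $(t,t+\eps]$.
\item[\textbf{C2}] These numbers determine $c_t$ through Proposition \ref{prp_random} and $\delta$ through Proposition \ref{prp_flatten}. We set $s=\delta/\big(2\sqrt{\|\omega\|^2+1}\big)$.
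\item[\textbf{C3}] Last, we take $R$ large in terms of all of the above. This determines $Y$, $b$, $\ell$ and the forms $\omega_i$.
\end{itemize}

\subsection{Isoperimetry}

Let $\Phi$ be the standard normal distribution function. We use the following inequality \cite{Borell,ST}.

\begin{thm}[Borell, Sudakov--Tsirelson]\label{thm_iso}
If a Borel set in $\RR^b$ has standard Gaussian measure $\Phi(-z)$, then its $s$-neighborhood has Gaussian measure at least $\Phi(s-z)$.
\end{thm}

We give $(\RR/\ZZ)^b$ its Euclidean metric.

\begin{lem}\label{lem_iso}
Suppose that $\sqrt b/\ell\leq s$, and let $E\subset D$ satisfy $|E|=\Phi(-z)|D|$ for some $z\in\RR$. Then at least $e^{sz-s^2/2}|E|$ points of $D$ lie within distance $2s$ of $E$.
\end{lem}

\begin{proof}
Tile the torus by the cubes of side $1/\ell$ centered at the points of $D$. Let $E'$ be the union of those centered at $E$, which has Haar measure $\Phi(-z)$. The map $\RR^b\to(\RR/\ZZ)^b$ that applies $\Phi$ to each coordinate is $1$-Lipschitz and sends the Gaussian measure to the Haar measure. By Theorem \ref{thm_iso}, the $s$-neighborhood of $E'$ thus has measure at least
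\[
\Phi(s-z)=\frac1{\sqrt{2\pi}}\int_z^\infty e^{-(u-s)^2/2}\,du\geq e^{sz-s^2/2}\,\Phi(-z).
\]
This neighborhood is covered by the cubes whose centers lie within distance $s+\sqrt b/\ell\leq2s$ of $E$.
\end{proof}

\subsection{Finishing the proof}

Since $t$ and $\eps$ are arbitrary, Theorem \ref{thm_main} is a consequence of the next statement.

\begin{thm}
For all large $R$, there is a $\theta\in D$ such that $Y_\theta\to Y$ is a connected cyclic cover of degree $\ell$ and
\[
t<\lambda_1(Y_\theta)\leq t+\eps.
\]
\end{thm}

\begin{proof}
Consider the sets
\[
E=\{\theta\in D:\;\lambda(\theta)\leq t\}\quad\text{and}\quad E^+=\{\theta\in D:\;\lambda(\theta)\leq t+\eps\}.
\]
The set $E$ contains $0$. By Proposition \ref{prp_random}, $|E|=\Phi(-z)|D|$ with $\Phi(-z)\leq e^{-c_tL}$. Since $\Phi(-z)\geq e^{-z^2}$ for large $z$, we have $z\geq\sqrt{c_t}\,R^{5/2}$ once $R$ is large.

By Proposition \ref{prp_forms}(\ref{item_orth}), every $x\in\RR^b$ satisfies
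\[
\Big\|\sum_ix_i\omega_i\Big\|^2\leq\big(\|\omega\|^2+1\big)|x|^2.
\]
So Proposition \ref{prp_flatten} and our choice of $s$ imply that $E^+$ contains each point of $D$ within distance $2s$ of $E$. For $R$ large we have $\sqrt b/\ell\leq s$, and Lemma \ref{lem_iso} gives
\[
|E^+|\geq\exp\big(s\sqrt{c_t}\,R^{5/2}-s^2/2\big)\,|E|>\ell\,|E|,
\]
because $\log\ell=O(R^2)$.

As $\ell$ is prime, multiplication by each $j\in\{1,\ldots,\ell-1\}$ permutes $D$. So at most $(\ell-1)|E|$ points $\theta\in D$ have $j\theta\in E$ for some such $j$. It follows that there is a $\theta\in D$ with
\[
\lambda(\theta)\leq t+\eps\quad\text{and}\quad\lambda(j\theta)>t\ \text{ for }j=1,\ldots,\ell-1.
\]
In particular $\lambda(\theta)>0$, so $\chi_\theta$ is non-trivial and has order $\ell$. Since $\lambda_1(Y)\geq\tau>t+\eps$, formula \eqref{eq_cyclic} shows that $\lambda_1(Y_\theta)\in(t,t+\eps]$.
\end{proof}

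\end{document}
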